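\documentclass[prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact superfluid drag near the Mott lobes of the two-component Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a mixture of two lattice superfluids the Andreev-Bashkin drag becomes strong close to integer filling. Simulations show that it changes sign there and saturates at $-100\%$ in the supercounterfluid. The exact value $1-2/\pi$ is known for one vacancy at infinite repulsion. Here we obtain the drag in closed form through the whole crossover, on both sides of every Mott lobe of the square-lattice model with equal intra- and interspecies repulsion $U$. For small hopping $t/U$ and small doping $\delta$, it is a function of $\delta U/t$. Below filling $m$ it rises from $-1$ to $(1-2/\pi)/m$ and changes sign at $\delta=m[1+\pi m/(\pi-2)]\,t/U$. Above filling $m$ it rises from $-1$ to zero. We prove these formulas for the exact ground state on lattices of side up to $(\delta+t/U)^{-a}$, for any $a<2/3$. This includes systems much larger than the healing length. When the infinite-volume limit is taken first, we prove the corresponding upper bounds on the co-flow and counterflow stiffnesses. Equality in that limit relies on standard dilute-gas theory and is not proved.
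\end{abstract}

\maketitle

\section{Introduction}

A superfluid mixture responds differently when its components flow together and when they flow against each other. The difference is the dissipationless drag of Andreev and Bashkin \cite{AB}. It is small in weakly interacting gases \cite{Fil,Linder}. In an optical lattice it can be as large as the stiffnesses themselves, and it then governs the structure of vortices and the approach to the supercounterfluid \cite{KS,Kaurov}.

Most of what is known about this regime is numerical or approximate. Kaurov, Kuklov and Meyerovich found a vacancy-assisted drag and a change of sign in a $J$-current model \cite{Kaurov}. Sellin and Babaev mapped the drag of the square-lattice Bose-Hubbard model by quantum Monte Carlo \cite{SB}. At strong repulsion they found a positive drag below unit filling, which passes through zero and falls to $-100\%$ as the filling approaches one. Later studies used the quantum Gutzwiller approximation \cite{Colussi} and, in one dimension, tensor networks \cite{Contessi}.

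The closest analytical work is that of Kiely, Zhang and Mueller \cite{Kiely}. They solved the problem of one hole below unit filling at $U=\infty$ and found the drag $1-2/\pi$. They treated finite hole density numerically. Their limit excludes superexchange, so it contains neither the sign change nor the saturation.

In this article we calculate the drag through both of these features, for hole and particle doping of every Mott lobe. The value of Ref.~\cite{Kiely} is one endpoint of one of the resulting curves. The derivation uses matching upper and lower variational bounds for the full Hamiltonian at finite $U$, and it allows the number of dopants to diverge.

At long wavelengths, phase gradients $\phi_a,\phi_b$ along the same direction cost the energy density
\begin{equation}
\tfrac12\rho_a\phi_a^2+\tfrac12\rho_b\phi_b^2+\rho_{ab}\phi_a\phi_b .
\label{eq:eff}
\end{equation}
As in Ref.~\cite{SB}, we measure the drag by $\varrho_{ab}=\rho_{ab}/\sqrt{\rho_a\rho_b}$. For a balanced mixture, let $\rho_\pm=\rho_a+\rho_b\pm2\rho_{ab}$ be the co-flow and counterflow stiffnesses. Then
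\begin{equation}
\varrho_{ab}=\frac{\rho_+-\rho_-}{\rho_++\rho_-},
\label{eq:drag}
\end{equation}
so the drag saturates at $-100\%$ when only counterflow is stiff.

\section{Model \& background}

We consider a periodic square lattice with $V=L^2$ sites and the Hamiltonian
\begin{equation}
H=-t\sum_{\langle rr'\rangle}\left(a_r^\dagger a_{r'}+b_r^\dagger b_{r'}+\text{h.c.}\right)+\frac U2\sum_r n_r(n_r-1),
\end{equation}
where $n_r=a_r^\dagger a_r+b_r^\dagger b_r$. This is the model of Ref.~\cite{SB} with $t_a=t_b=t>0$ and $U_a=U_b=U_{ab}=U>0$.

The particle numbers $N_a$ and $N_b$ are fixed and the temperature is zero. We give species $a$ and $b$ the Peierls phases $\phi_a$ and $\phi_b$ on each bond along $e_1$. The stiffnesses are defined by Eq.~\eqref{eq:eff} as the second-order change of the ground-state energy per site. Equivalently, they are the $\beta\to\infty$ limits of the winding-number covariances along $e_1$, divided by $\beta$ \cite{PC,SB}.

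We fix an integer $m\ge1$ and write
\begin{equation}
N=N_a+N_b=mV+sN_d,\qquad \delta=\frac{N_d}{V},\qquad \epsilon=\delta+\frac tU ,
\end{equation}
with $s=-1$ for hole doping and $s=+1$ for particle doping. A site is called \emph{plain} if it holds $m$ particles, a \emph{defect} if it holds $m+s$, and \emph{excited} otherwise. A defect moves between plain sites with amplitude $kt$, where
\begin{equation}
k=m\quad\text{(holes)},\qquad k=m+1\quad\text{(particles)}.
\end{equation}
A hop between two plain sites creates a particle-hole pair with amplitude $w_0=t\sqrt{m(m+1)}$. We set $J=w_0^2/U$. Constants $C$ may depend on $m$, but not on $t$, $U$, $L$ or $N_d$.

\section{Analytical methods}

\subsection{Reduction to one component and a tagged particle}

Regard the $N$ particles as distinguishable. By the Perron-Frobenius theorem the ground state is unique and positive. It is therefore fully symmetric, and it equals the ground state $\psi$ of the one-component model \cite{EL}.

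Give particle $i$ its own small phase $\phi_i$. The energy changes by $\sum_{ij}K_{ij}\phi_i\phi_j$ at second order. By symmetry $K$ has only two distinct entries, $K_{11}$ and $K_{12}$. If the phases are equal within each species, the perturbed ground state stays symmetric within each species, so it is the ground state of the mixture. Define
\begin{equation}
\rho_+=\frac2V\sum_{ij}K_{ij},\qquad
\rho_0=\frac{2N}{V}K_{11},\qquad
\rho_-=\frac{2N}{V}(K_{11}-K_{12})=\frac{N\rho_0-\rho_+}{N-1}.
\label{eq:defs}
\end{equation}
Summing $K_{ij}$ over the two species, with $p_a=N_a/N$ and $p_b=N_b/N$, gives
\begin{equation}
\rho_{ab}=p_ap_b(\rho_+-\rho_-),\qquad
\rho_{a}=p_a^2\rho_++p_ap_b\rho_-,\qquad
\rho_{b}=p_b^2\rho_++p_ap_b\rho_- .
\label{eq:comp}
\end{equation}
For $N_a=N_b$ these $\rho_\pm$ are the ones in Eq.~\eqref{eq:drag}. Thus $\rho_+$ is the one-component stiffness. Up to a $1/N$ correction, $\rho_-$ is the stiffness $\rho_0$ of a tagged particle.

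\subsection{Variational formulas}

Let $\eta=(\eta_r)$ be an occupation configuration, and normalize $\sum_\eta\psi(\eta)^2=1$. Probabilities and averages refer to $\psi^2$. A hop $h$ from $r$ to $r'$ takes $\eta$ to $\eta'$. Its displacement, amplitude and \emph{conductance} are
\begin{equation}
\Delta_h=(r'-r)\cdot e_1,\qquad w_h=t\sqrt{\eta_r(\eta_{r'}+1)},\qquad c_h=w_h\psi(\eta)\psi(\eta').
\end{equation}
A sum over $\{h\}$ counts a hop and its reverse once.

For a common phase $\phi$, the eigenvalue equation for $\psi$ gives
\[
\langle\psi F|H(\phi)-E_0|\psi F\rangle=\sum_{\{h\}}c_h\left|e^{i\phi\Delta_h}F(\eta')-F(\eta)\right|^2 .
\]
The first-order correction to the ground state is imaginary, $F=1+i\phi G$. Hence
\begin{equation}
\tfrac12V\rho_+=\min_G\sum_{\{h\}}c_h\left[\Delta_h+G(\eta')-G(\eta)\right]^2 .
\label{eq:varplus}
\end{equation}
By convexity we may take $G$ translation invariant.

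The same argument applies when only the tagged particle has a phase. Symmetry then lets us take the unknown function $g$ to depend only on the occupations seen from that particle, which we place at the origin. Among the labelled hops that realize $h$, the tagged particle is the mover in a fraction $1/N$. It is a spectator at the origin in a fraction $\zeta_h/N$, where $\zeta_h=\min(\eta_0,\eta_0')$. With the shifts $(\tau_j\eta)_r=\eta_{r+e_j}$, we obtain $\rho_0=2\min_gQ(g)$, where
\begin{equation}
Q(g)=\sum_{\{h\}}\zeta_hc_h\left[g(\eta')-g(\eta)\right]^2
+\sum_{j=1,2}\ \sum_{h:\,0\to e_j}c_h\left[\delta_{j1}+g(\tau_j\eta')-g(\eta)\right]^2 .
\label{eq:Q}
\end{equation}
We refer to the two sums as the \emph{spectator} and \emph{mover} terms. Formulas of this type underlie Leggett's bound \cite{Leggett} and the theory of tracer diffusion \cite{KV,Spohn}.

Trial functions give upper bounds on the stiffnesses. For lower bounds we keep only the terms along chosen closed paths in configuration space. Neither step requires $\psi$ itself, only the estimates derived in Appendix~\ref{app:gs}.

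\section{Results}

Set $\kappa=1-2/\pi$ and
\begin{equation}
f=\frac{m-\kappa}{m+\kappa}\quad\text{(holes)},\qquad f=1\quad\text{(particles)}.
\label{eq:f}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix $m\ge1$, and let $\epsilon\to0$ and $L\to\infty$, with any ratio of $\delta$ to $t/U$.}

\emph{(i) If $L\le\epsilon^{-a}$ for a fixed $a<2/3$, then}
\begin{equation}
\rho_+=2kt\delta+o(t\epsilon),\qquad
\rho_-=2fkt\delta+\frac{4m^2t^2}{U}+o(t\epsilon).
\label{eq:main}
\end{equation}

\emph{(ii) With no restriction on $L$, both relations hold with $\le$ in place of equality.}

\medskip
By Eq.~\eqref{eq:defs}, it is enough to prove the statements with $\rho_0$ in place of $\rho_-$. The upper bounds are proved in Appendix~\ref{app:up} and the lower bounds in Appendix~\ref{app:low}. We first calculate the coefficients and then discuss the drag.

\subsection{Superexchange and defect contributions}
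\label{sec:coef}

In a plain region the tagged particle advances by $e_1$ through a virtual pair. Either it hops forward and one of the $m$ other particles on that site hops back, or the two hops occur in the opposite order. Each route consists of conductances $J$ and $mJ$ in series. Together they contribute
\begin{equation}
2J\,\frac{m}{m+1}=\frac{2m^2t^2}{U}
\end{equation}
to $Q$. This is the known superexchange stiffness \cite{KS,Duan}. A virtual pair transports no net mass and does not contribute to $\rho_+$.

Now place one defect at $r$, and write $g=\gamma(r)$. Its hops contribute $kt\delta\,\mathcal F(\gamma)$ to $Q$, where
\begin{equation}
\mathcal F(\gamma)=\sum_{\langle rr'\rangle}\mu_{rr'}[\gamma(r)-\gamma(r')]^2+[1+\gamma(r^-)-\gamma(r^+)]^2 .
\label{eq:F}
\end{equation}
Here $r^+$ and $r^-$ are the positions of the defect relative to the tagged particle before and after that particle moves by $e_1$. The form is invariant under $\gamma(r_1,r_2)\to-\gamma(-r_1,r_2)$, so we may take $\gamma$ odd in $r_1$. The mover term along $e_2$ then vanishes, and we have omitted it.

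For particle doping, $r^\pm=0$ and $\mu_{rr'}=m$ on all bonds. The minimum is $\mathcal F=1$, attained at $\gamma=0$.

For hole doping, $r^\pm=\pm e_1$. The multiplicity $\mu_{rr'}$ equals $m-1$ on the four bonds at the origin and $m$ elsewhere. Put $\gamma(\pm e_1)=\pm y/2$. The resistance between $e_1$ and $-e_1$ in the square lattice of unit resistors is $2-4/\pi=2\kappa$ \cite{Cserti}. The smallest value of $\sum[\gamma(r)-\gamma(r')]^2$ is therefore $y^2/2\kappa$, and
\begin{equation}
\inf\mathcal F=\min_y\left[\frac{m-\kappa}{2\kappa}\,y^2+(1-y)^2\right]=\frac{m-\kappa}{m+\kappa}.
\end{equation}

The square lattice is recurrent, so its free and wired resistances agree \cite{LP}. Thus $f$ is approached both by finitely supported $\gamma$ and by the minimum of $\mathcal F$ on large boxes with free boundaries. For holes at $m=1$ we have $f=1/(\pi-1)$, which is the value of Ref.~\cite{Kiely}. It is also the classical correlation factor for vacancy diffusion \cite{CH}.

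\subsection{Sign change and saturation below integer filling}

Let $N_a=N_b$ and $x=\delta U/t$. The sum $\rho_++\rho_-$ is of order $t\epsilon$, so the errors in Eq.~\eqref{eq:main} change $\varrho_{ab}$ by $o(1)$, uniformly in $x$. For hole doping,
\begin{equation}
\boxed{\ \varrho_{ab}=\frac{\kappa x-m(m+\kappa)}{m\,(x+m+\kappa)}+o(1).\ }
\label{eq:hole}
\end{equation}
The drag leaves saturation linearly, as $\varrho_{ab}\simeq-1+x/m$. It changes sign at
\begin{equation}
x_m=m\left(1+\frac{\pi m}{\pi-2}\right)
\end{equation}
and approaches $(1-2/\pi)/m$ at large $x$. For $m=1,2,3$ the zeros are at $x_m=3.75$, $13.0$ and $27.8$. The limiting values are $36.3\%$, $18.2\%$ and $12.1\%$.

The two signs have different origins. Superexchange supports counterflow only, which gives a negative drag. A hole supports co-flow with its full weight. But a particle that has jumped into a hole leaves the hole behind it, and its next jump tends to undo the first. This reduces the counterflow by the factor $f$ and gives a positive drag.

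The sequence of positive drag, sign change and saturation is the one observed in Ref.~\cite{SB}. Those simulations had $U_{ab}<U$ and a finite temperature, so the comparison is qualitative.

\subsection{Drag above integer filling}

For particle doping,
\begin{equation}
\boxed{\ \varrho_{ab}=-\frac{m^2}{m^2+(m+1)x}+o(1).\ }
\label{eq:particle}
\end{equation}
A tagged particle that moves as a defect remains on the defect site, so its successive jumps have no preferred direction. The defects then contribute equally to co-flow and counterflow. The drag is negative at every fixed $x$, and the positive plateau is absent. The two sides of a Mott lobe thus differ qualitatively. The sign of the small remainder at $x\to\infty$ lies beyond this order.

\subsection{Effects of population imbalance}

For arbitrary $N_a,N_b>0$, Eq.~\eqref{eq:comp} gives
\begin{equation}
\varrho_{ab}=\frac{\sqrt{p_ap_b}\,(\rho_+-\rho_-)}{\sqrt{(p_a\rho_++p_b\rho_-)(p_b\rho_++p_a\rho_-)}} .
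\end{equation}
This identity holds at every $t/U$, and $\rho_\pm$ depend only on the total filling. Together with Eq.~\eqref{eq:main} it determines the drag at any fixed composition. In particular, the position of the sign change does not depend on the composition.

\subsection{System size and the limit of fixed density}

The healing length of the two-dimensional defect gas is of order $(|\ln\delta|/\delta)^{1/2}$. When $\delta$ is comparable to $\epsilon$, part (i) therefore covers systems that are arbitrarily many healing lengths across. It does not cover the limit $L\to\infty$ at fixed $\delta$. There we have proved only the upper bounds of part (ii).

For $\rho_+$, the reverse inequality is a standard result of the theory of the one-component Mott transition. The dopants form a dilute gas that is fully superfluid, with stiffness $\delta/m^*$ as $\delta\to0$ \cite{Fisher,SSS,Bernardet}. At strong coupling $1/m^*\to2kt$. If this result is accepted, part (ii) makes Eqs.~\eqref{eq:hole} and \eqref{eq:particle} lower bounds on the drag at fixed density. The drag is then positive for hole doping with fixed $x>x_m$.

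For $\rho_-$ we have the following estimate. Take $1\ll R\ll\delta^{-1/2}$ and solve the one-defect problem within a distance $R$ of the tagged particle. What remains is a coupling to modes of the defect gas with wave number $q<1/R$. By symmetry, the leading couplings are to the defect current and to $t$ times the gradient of the defect density. At second order they lower $\rho_0$ by an amount of order at most
\[
\int_{q<1/R}d^2q\left[\chi_{jj}(q)+t^2q^2\chi_{nn}(q)\right],
\]
where $\chi_{jj}$ and $\chi_{nn}$ are the static current and density responses. Bogoliubov theory gives $\chi_{jj}\lesssim t\delta$ and $\chi_{nn}\lesssim\delta/(tq^2)$. The correction is then $O(t\delta/R^2)$, which is negligible.

We therefore expect Eq.~\eqref{eq:main} to hold also when $L\to\infty$ first. This last step assumes the dilute-gas description and is not a proof.

\section{Conclusions}

We have calculated the Andreev-Bashkin drag near all Mott lobes of the strongly coupled two-component Bose-Hubbard model with $U_{ab}=U$. The drag is set by the competition between superexchange and defect motion, through the single ratio $\delta U/t$. Equations~\eqref{eq:hole} and \eqref{eq:particle} give the approach to saturation, the location of the sign change, the plateau $(1-2/\pi)/m$ for holes, and the absence of a plateau for particles.

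The formulas are proved for $L\le(\delta+t/U)^{-a}$ with $a<2/3$. We have not proved the lower bounds at fixed density, and we have not treated $U_{ab}\ne U$ or unequal hoppings. Since the sign of the drag decides whether vortices of different species attract or repel \cite{SB}, the zero at $x_m$ should be visible as a reversal of their interaction.

\appendix

\section{Derivation of the ground-state estimates}
\label{app:gs}

Put $q_r=\eta_r-m$ and $P=\frac12\sum_rq_r(q_r-s)$. At fixed $N$ the interaction equals $UP$ up to a constant, which we drop. Plain sites and defects contribute zero to $P$. An excited site contributes at least $\max(1,|q_r|/2)$. The number $D$ of defects therefore obeys $|D-N_d|\le2P$. Let $A$ be the number of bonds that join two defects, and call a site with $q_r=-s$ an \emph{antidefect}.

\emph{A sum of squares.} Assign to each hop a number $\lambda_h>0$, and to its reverse the number $1/\lambda_h$. Expanding the squares shows that, for real $\chi$,
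\begin{equation}
\langle\chi|H|\chi\rangle=S(\chi)+\sum_\eta W(\eta)\chi(\eta)^2,
\label{eq:sos}
\end{equation}
where
\[
S(\chi)=\sum_{\{h\}}\frac{w_h}{\lambda_h}\left[\chi(\eta')-\lambda_h\chi(\eta)\right]^2,\qquad
W(\eta)=UP-\sum_{h\text{ from }\eta}w_h\lambda_h .
\]
With $\alpha=w_0/U$, we choose $\lambda_h$ from the values of $q$ on the two sites of the hop:
\begin{enumerate}
\item For $(0,0)\to(s,-s)$, take $\lambda_h=\nu\alpha$. Here $\nu\ge1$ is the number of defects next to the new antidefect after the hop.
\item For $(s,0)\to(2s,-s)$, take $\lambda_h=4w_h/U$.
\item For $(s,s)\to(2s,0)$, take $\lambda_h=1/2$.
\item For hops other than these and their reverses, take $\lambda_h=1$.
\end{enumerate}

We now bound $\sum_hw_h\lambda_h$. There are at most $4V$ hops of type 1, and they contribute at most $J(4V+12D)$. Their reverses contribute at most $U$ per antidefect. Hops of type 2 contribute at most $CDt^2/U$, and their reverses at most $U$ per site with $q_r=2s$. The two kinds of reverse hops together are thus bounded by $UP$.

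Moves of a defect onto a plain site contribute at most $kt(4D-2A)$. A bond between two defects has two hops of type 3, each with $w_h\le\frac32kt$, so these hops contribute at most $\frac32ktA$. Every remaining hop starts with an excited site on its bond and has $\lambda_h\le2$. Together they contribute at most $CtP$. For $t\le U$ we obtain
\begin{equation}
W\ge E_*+\tfrac12ktA-CtP-CN_d\frac{t^2}{U},\qquad E_*=-4JV-4ktN_d .
\label{eq:W}
\end{equation}

Applied with $U/2$ in place of $U$, this gives $H-UP/2\ge-CtV\epsilon-CtP$. Any configuration with $P=0$ is a trial state of zero energy, so $E_0\le0$. For small $\epsilon$ it follows that
\begin{equation}
\langle P\rangle\le CV\epsilon\,t/U\le CV\epsilon^2 .
\label{eq:P}
\end{equation}

\emph{A trial state.} Call an adjacent defect and antidefect an \emph{isolated pair} if their six other neighbors are plain. Let $\Omega$ be the set of configurations whose only excited sites are antidefects in isolated pairs. Such a configuration has $P$ pairs and $N_d$ unpaired defects. Take $\chi=\alpha^P$ on $\Omega$ and $\chi=0$ elsewhere.

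In the local energy $(H\chi)/\chi$, annihilation of the pairs cancels $UP$. At least $4V-C(N_d+P)$ pair creations stay in $\Omega$, and each gives $-J$. At least $4N_d-2A-CP$ moves of unpaired defects stay in $\Omega$, and each gives $-kt$. Other hops can only lower the local energy. It is therefore at most $E_*+Ct(A+P)+CN_dt^2/U$.

Under $\chi^2$, a given directed bond carries a pair with probability at most $\alpha^2$, since removing that pair is injective. Hence $\langle P\rangle_\chi\le4V\alpha^2$. Given the pairs, the unpaired defects are uniformly distributed over at least $V-8P$ sites. If $P\le V/16$, the mean of $A$ is at most $8N_d^2/V$. Otherwise $A\le2V\le32P$. Thus $E_0\le E_*+CtV\epsilon^2$.

Combining this with Eqs.~\eqref{eq:sos}--\eqref{eq:P} gives
\begin{equation}
S(\psi)\le CtV\epsilon^2,\qquad \langle A\rangle\le CV\epsilon^2 .
\label{eq:S}
\end{equation}

\emph{Local consequences.} The ground state is translation invariant. A given site is therefore excited with probability $O(\epsilon^2)$, and it is a defect with probability $\delta+O(\epsilon^2)$. Each bond carries at most $Ct\epsilon^2$ of $S(\psi)$. In particular,
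\begin{equation}
\sum_{\text{defect moves on one bond}}[\psi(\eta')-\psi(\eta)]^2\le C\epsilon^2 .
\label{eq:flat}
\end{equation}

Let $\Gamma$ be any set of configurations that are plain on a given bond and on its neighbors. Let $\eta'$ result from a given hop on that bond. Then $\nu=1$, and the corresponding terms of $S$ are $U[\psi(\eta')-\alpha\psi(\eta)]^2$. The Cauchy-Schwarz inequality gives
\begin{equation}
\sum_{\eta\in\Gamma}w_0\psi(\eta)\psi(\eta')=J\,\mathrm{Prob}(\Gamma)+O(t\epsilon^{3/2}).
\label{eq:pair}
\end{equation}

Finally, let $\Pi(r)$ be the probability that both $0$ and $r$ are defects. For nearest neighbors $\Pi\le C\epsilon^2$, by Eq.~\eqref{eq:S}. For any other $r$, take a neighbor $r'$ of $r$ that is closer to the origin. Configurations with $r'$ excited have probability $O(\epsilon^2)$. In the others, exchange the occupations of $r$ and $r'$. This map is injective, and it is either the identity or a defect move. Equation~\eqref{eq:flat} then gives $\sqrt{\Pi(r)}\le\sqrt{\Pi(r')}+C\epsilon$, so
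\begin{equation}
\Pi(r)\le C|r|^2\epsilon^2 .
\label{eq:Pi}
\end{equation}

\section{Derivation of the upper bounds}
\label{app:up}

Fix a box. Constants in this appendix may depend on its size. Call the box \emph{plain} if all its sites are plain, \emph{single} if it has one defect and is otherwise plain, and \emph{crowded} in all other cases. By Eqs.~\eqref{eq:P} and \eqref{eq:Pi}, it is single with probability $O(\epsilon)$ and crowded with probability $O(\epsilon^2)$. The second estimate remains true with a weight quadratic in the occupations of the box, since $P$ bounds such weights.

Hops inside the box fall into three classes.
\begin{enumerate}
\item The box is plain before or after the hop. The hop then creates or removes a pair, and Eq.~\eqref{eq:pair} applies to it.
\item The box is single both before and after. The hop then moves a defect. By the Cauchy-Schwarz inequality, the total conductance on a given bond is at most $kt[\delta+O(\epsilon^2)]$.
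\item The box is crowded at one end of the hop and not plain at the other. Here the Cauchy-Schwarz inequality gives $\sum c_h\le Ct\sqrt{\epsilon\cdot\epsilon^2}=Ct\epsilon^{3/2}$. If the box contains the origin, the same bound holds for $\sum\zeta_hc_h$, because $\zeta_hw_h\le t\sqrt{\eta_0\eta_r}\sqrt{\eta'_0\eta'_{r'}}$.
\end{enumerate}

\emph{Co-flow.} In Eq.~\eqref{eq:varplus} take
\[
G=\sum_r\big(\mathbf 1[q_r=1,\ q_{r+e_1}=-1]-\mathbf 1[q_r=-1,\ q_{r+e_1}=1]\big).
\]
Classify the hops on each bond using a box of radius 3 around it. The bracket in Eq.~\eqref{eq:varplus} is zero in class 1, equals $\Delta_h$ in class 2, and is bounded in class 3. Hence $\rho_+\le2kt\delta+Ct\epsilon^{3/2}$.

\emph{Tagged particle.} Take a finitely supported $\gamma$ that is odd in $r_1$. Let $B$ be a box around the origin, of radius at least 3, with the support of $\gamma$ in its interior. Define
\begin{itemize}
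\item $g=\gamma(r)$ if $B$ is single with its defect at $r$;
\item $g=\pm1/(m+1)$ if $q_0=1$, $q_{\pm e_1}=-1$ and the rest of $B$ is plain;
\item $g=0$ otherwise.
\end{itemize}
Only hops inside $B$ enlarged by one layer contribute to $Q(g)$, and we classify them using that box.

In class 1, each of the two pair states with $g\ne0$ has a mover term $[m/(m+1)]^2$ and a spectator term $m/(m+1)^2$. Their conductances are $J+O(t\epsilon^{3/2})$. All other terms of class 1 vanish. Class 2 gives the terms of Eq.~\eqref{eq:F}. Thus
\[
Q(g)\le kt\delta\,\mathcal F(\gamma)+\frac{2m^2t^2}{U}+C_\gamma t\epsilon^{3/2}.
\]
We can choose $\mathcal F(\gamma)$ arbitrarily close to $f$, which proves part (ii).

\section{Derivation of the lower bounds}
\label{app:low}

The hypothesis of part (i) implies that, for some fixed $0<\sigma\le1/4$,
\begin{equation}
\epsilon\le L^{-3/2-\sigma},\qquad N_d\le L^{1/2-\sigma}.
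\label{eq:range}
\end{equation}
We write $\tau=\tau_1$, which shifts every defect by $-e_1$. Throughout, $g$ is a minimizer of $Q$, so that $Q(g)\le Ct\epsilon$ by Appendix~\ref{app:up}. All norms are $\ell^2$ norms.

\subsection{Sliding paths and the co-flow}

We construct closed paths from the translation symmetry, in the spirit of commensurability arguments \cite{Oshikawa}. Choose a column of the lattice, called the \emph{seam}. Let $\eta$ have $P=0$ and no defect on the seam. Move each defect one step along $-e_1$. Take the rows in a fixed order, and within a row proceed along $+e_1$ starting from the seam. Each target site is then plain when it is needed.

This \emph{sliding path} has $N_d$ hops and ends at $\tau\eta$. Any one of its hops shows which defects have already moved, and so determines $\eta$. Different sliding paths therefore share no hop.

Let $\psi_*(\eta)$ be the minimum of $\psi$ along the path, and set $\psi_*=0$ if $\eta$ has no path. By the Cauchy-Schwarz inequality, $(\psi-\psi_*)^2$ is at most $N_d$ times the sum of the squared increments of $\psi$ along the path. Equations~\eqref{eq:P} and \eqref{eq:S} give
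\begin{equation}
\|\psi-\psi_*\|^2\le\langle P\rangle+\frac{N_d}{L}+\frac{N_dS(\psi)}{kt}\longrightarrow0 .
\label{eq:star}
\end{equation}

Since $G(\tau\eta)=G(\eta)$, the $N_d$ brackets of Eq.~\eqref{eq:varplus} along a path add up to $-sN_d$. Their squares thus add up to at least $N_d$. Each conductance on the path is at least $kt\psi_*^2$. Hence
\[
\tfrac12V\rho_+\ge ktN_d\|\psi_*\|^2=ktN_d\,[1-o(1)],
\]
which is the required bound on $\rho_+$.

If $\eta$ has no defect at $0$ or $e_1$, the origin stays plain along its path. All hops of the path then appear as spectator terms of $Q$, with $\zeta_h=m$. Summing over such $\eta$ gives
\begin{equation}
\sum_\eta\psi_*(\eta)^2\,[g(\tau\eta)-g(\eta)]^2\le\frac{N_dQ(g)}{kt}\le CN_d\epsilon .
\label{eq:slide}
\end{equation}

We next bound two disjoint groups of terms in $Q(g)$. Those in the first group involve a configuration with $P=1$. Those in the second involve only configurations with $P=0$.

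\subsection{The superexchange terms}

Let $\Gamma$ consist of the configurations with $P=0$ that have no defect within distance 3 of the origin and satisfy
\[
\psi_*\ge\psi/2,\qquad |g(\tau\eta)-g(\eta)|\le L^{-1/4}.
\]
By Eqs.~\eqref{eq:range}--\eqref{eq:slide} and Chebyshev's inequality, $\mathrm{Prob}(\Gamma)\to1$.

For $\eta\in\Gamma$, let $\eta^+$ and $\eta^-$ result from the hops $0\to e_1$ and $e_1\to0$. Put $c^\pm=w_0\psi(\eta)\psi(\eta^\pm)$. The form $Q$ contains the four terms
\begin{align*}
&c^+[1+g(\tau\eta^+)-g(\eta)]^2+mc^+[g(\tau\eta)-g(\tau\eta^+)]^2\\
&\quad+mc^-[g(\eta^-)-g(\eta)]^2+c^-[1+g(\tau\eta)-g(\eta^-)]^2 ,
\end{align*}
and different $\eta$ give different terms. Minimizing over the two intermediate values bounds their sum below by
\[
\frac{m}{m+1}\,(c^++c^-)\,[1+g(\tau\eta)-g(\eta)]^2 .
\]
By Eq.~\eqref{eq:pair}, the sum over $\Gamma$ is at least $2m^2t^2/U-o(t\epsilon)$.

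\subsection{The defect terms}

Assume $N_d\ge1$. Set $R=\lceil L^{1/4}\rceil$ and $B=[-R,R]^2$, and let $B^+$ be $B$ enlarged by one layer. Let $B'$ consist of the $4R^2$ sites of $B$ with $r_1>-R$ and $r_2\ne0$.

For a set $Y$ of $N_d-1$ sites, write $(r,Y)$ for the configuration with $P=0$ and defects at $r$ and on $Y$. We put $\psi(r,Y)=0$ if $r\in Y$. Let $\psi_0(Y)=\psi(0,Y)$. Translation invariance gives $\|\psi_0\|^2=\delta\,\mathrm{Prob}(P=0)$.

\emph{Weights.} At least $L/2$ columns miss $B^+$. By averaging, we can choose the seam among them so that the sets $Y$ that meet it carry at most $2\delta N_d/L$ of $\|\psi_0\|^2$. Call $Y$ \emph{admissible} if it avoids both $B^+$ and the seam.

To an admissible $Y$ we attach a family of configurations. It consists of $(r,Y)$ and $(r,\tau Y)$ for all $r\in B$, together with the sliding paths from $(r,Y)$ for $r\in B'$. Let $u(Y)$ be the minimum of $\psi$ on this family, and set $u=0$ for other $Y$.

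We claim that
\begin{equation}
\|u-\psi_0\|^2\le C\epsilon\left[R^4\epsilon+\frac{N_d}{L}+(N_d+R)R^2N_d\epsilon\right]\le C\epsilon L^{-3\sigma}.
\label{eq:u}
\end{equation}
The first two terms account for inadmissible $Y$, by Eq.~\eqref{eq:Pi} and the choice of the seam.

For admissible $Y$, every member of the family is reached from $(0,Y)$ in at most $N_d+CR$ defect moves within the family. Thus $(\psi_0-u)^2$ is at most $N_d+CR$ times the sum of the squared increments of $\psi$ over the hops of the family. As $Y$ varies, each hop occurs at most three times, and each starts from a configuration with $P=0$ and a defect in $B$. By translation invariance, such hops carry at most $C|B|\delta\,S(\psi)\le CtR^2N_d\epsilon^2$ of $S(\psi)$. This gives the third term. The last inequality in Eq.~\eqref{eq:u} follows from Eq.~\eqref{eq:range}.

In particular, $\|u\|^2=\delta+o(\epsilon)$. Put $\tilde u(Y)=u(\tau^{-1}Y)$. Translation invariance gives $\psi_0(\tau^{-1}Y)=\psi(-e_1,Y)$. By Eqs.~\eqref{eq:flat} and \eqref{eq:Pi}, this function differs from $\psi_0$ by at most $C\epsilon$ in norm. Hence
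\begin{equation}
\|\tilde u-u\|^2\le C\epsilon L^{-3\sigma}.
\label{eq:ut}
\end{equation}

\emph{Reduction to one defect.} Write $g_Y(r)=g(r,Y)$. Let $\mathcal E$ be the bond sum in Eq.~\eqref{eq:F} restricted to $B$, and let $f_R$ be the minimum of the restricted form $\mathcal F$. As noted in Sec.~\ref{sec:coef}, $f_R\to f$. For holes at $m=1$, the value $g_Y(0)$ is neither defined nor needed.

Every defect move within the family of $Y$ has conductance at least $kt\,u(Y)^2$. It follows that
\begin{equation}
\sum_Y(u^2+\tilde u^2)\,\mathcal E(g_Y)\le C\epsilon ,
\label{eq:E}
\end{equation}
and that the terms of $Q$ with $P=0$ add up to at least
\[
kt\sum_Yu(Y)^2\left\{\mathcal E(g_Y)+[1+g_{\tau Y}(r^-)-g_Y(r^+)]^2\right\}.
\]
Apply Jensen's inequality with the weights $u^2/\|u\|^2$. The last expression is then at least
\begin{equation}
ktf_R\|u\|^2\left(1+\frac{\Theta}{\|u\|^2}\right)^2\ge ktf_R\left(\|u\|^2-2|\Theta|\right),
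\label{eq:jensen}
\end{equation}
where
\[
\Theta=\sum_Yu(Y)^2\,[g_{\tau Y}(r^-)-g_Y(r^-)].
\]
(If $u=0$, the final bound is trivial.) The quantity $\Theta$ arises because a step of the tagged particle also shifts all distant defects in its frame. It remains to show that $\Theta=o(\epsilon)$.

\emph{The distant defects.} Write $g_Y(r^-)=M_Y+d_Y$, where $M_Y$ is the mean of $g_Y$ over $B'$. The resistance between two sites of $B$ is at most $C\ln R$ \cite{LP}, also when the origin is removed. Thus $d_Y^2\le C\ln R\;\mathcal E(g_Y)$. By Eqs.~\eqref{eq:ut} and \eqref{eq:E}, the contribution of $d_Y$ to $\Theta$ obeys
\[
\Big|\sum_Y(\tilde u^2-u^2)\,d_Y\Big|\le\|\tilde u-u\|\,\|(\tilde u+u)d\|\le C\epsilon L^{-3\sigma/2}\sqrt{\ln R}.
\]

For the means we use $\tau(r,Y)=(r-e_1,\tau Y)$ to write
\[
M_{\tau Y}-M_Y=\frac1{|B'|}\sum_{r\in B'}\Big\{\big[g(\tau(r,Y))-g(r,Y)\big]+\big[g_{\tau Y}(r)-g_{\tau Y}(r-e_1)\big]\Big\}.
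\]
The first difference is controlled by Eq.~\eqref{eq:slide}, since $u(Y)\le\psi_*(r,Y)$. The second is controlled by Eq.~\eqref{eq:E}. Therefore
\[
\sum_Yu^2\,(M_{\tau Y}-M_Y)^2\le\frac{CN_d\epsilon}{R^2}.
\]
Since $\|u\|^2\le\delta$, the contribution of $M_Y$ to $\Theta$ is at most $C\epsilon\sqrt{N_d}/R\le C\epsilon L^{-\sigma/2}$.

Thus $\Theta=o(\epsilon)$, and Eq.~\eqref{eq:jensen} gives $fkt\delta-o(t\epsilon)$. Adding the superexchange terms yields
\[
\tfrac12\rho_0\ge fkt\delta+\frac{2m^2t^2}{U}-o(t\epsilon).
\]
Together with Appendix~\ref{app:up}, this proves part (i).

\end{document}
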